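\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Free boundaries in optimal partial transport]
{A short proof of the $C^{2,\alpha}$ regularity of free boundaries in optimal partial transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35J96, 35R35, 35B65, 49Q22}
\keywords{Optimal partial transport, Monge-Amp\`ere equation, free boundary}

\begin{abstract}
We give a short proof of the theorem of Chen, Liu and Wang that the free boundaries in optimal
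partial transport are $C^{2,\alpha}$, and smooth for smooth data. The main step is a monotonicity
inequality which follows from the divergence theorem and the identity $u+u^*(Du)=x\cdot Du$.
No blow-up analysis is needed, and the domains need only be strictly convex and $C^{1,\alpha}$.
\end{abstract}

\maketitle

\section{Introduction}

Consider two bounded convex domains $\Om,\Om^*\subset\R^n$, $n\ge2$, with disjoint closures,
carrying densities $f$ and $g$. Fix a mass
\begin{equation}\label{mass}
0<m\le\min\Big\{\int_\Om f,\ \int_{\Om^*}g\Big\}.
\end{equation}
The optimal partial transport problem is to minimise $\int|x-y|^2\,d\gamma(x,y)$ over the
non-negative measures $\gamma$ of total mass $m$ whose marginals are at most $f\chi_\Om$ and
$g\chi_{\Om^*}$. Caffarelli and McCann \cite{CM} showed that there is a unique minimiser. Its
marginals are $f\chi_U$ and $g\chi_V$ for two open sets $U\subset\Om$ and $V\subset\Om^*$, the active
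regions. The \emph{free boundaries} are $\F=\p U\cap\Om$ and $\F^*=\p V\cap\Om^*$.

For strictly convex domains and densities bounded away from zero and infinity, the free boundaries
have locally H\"older continuous normals \cite{CM}. Overlapping domains were treated by Figalli
\cite{F1} and Indrei \cite{I}. Higher regularity was obtained by Chen and Liu \cite{CL} for domains
which are far apart, and by Chen, Liu and Wang \cite{CLW} for all uniformly convex $C^2$ domains
with disjoint closures. Our purpose is to give a short proof of the latter result, in the following
form.

\begin{theorem}\label{main}
Let $\Om,\Om^*\subset\R^n$ be bounded, strictly convex domains with disjoint closures and
$C^{1,\alpha}$ boundaries, where $\alpha\in(0,1)$. Let $f\in C^\alpha(\overline\Om)$ and
$g\in C^\alpha(\overline{\Om^*})$ be positive, and let $m$ satisfy \eqref{mass}.
Then $\F$ and $\F^*$ are $C^{2,\alpha}$ hypersurfaces. They are $C^\infty$ when $f$, $g$, $\p\Om$ and
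$\p\Om^*$ are $C^\infty$.
\end{theorem}

This contains \cite[Theorem 1.1]{CLW}. For $n=2$ it was already remarked in \cite[\S4]{CLW} that
convex $C^{1,\alpha}$ domains are enough.

When all of the mass is transported, $C^{2,\alpha}$ regularity of the potential up to the boundary
was proved under various hypotheses by Delano\"e \cite{D}, Urbas \cite{U}, Caffarelli \cite{C96},
Chen, Liu and Wang \cite{CLW1}, and Collins and Tong \cite{CT}. These results require both domains to
be convex, which $U$ and $V$ need not be. The main difficulty in \cite{CLW} is \emph{obliqueness}:
the normals of $U$ and $V$ at corresponding points are not orthogonal. It is proved there from
uniform density and tangential estimates for centred sub-level sets, by a blow-up, a splitting of the
limit domains, a smooth approximation of the limit, and a maximum principle for an auxiliary function.
The $C^{1,1-\eps}$ estimate then takes a further iteration.

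We use none of these steps. Let $u$ be the potential and $v$ its Legendre transform, normalised at a
free boundary point and its image. The radial derivatives $x\cdot Du$ and $y\cdot Dv$ are both equal
to $u+v$ at corresponding points. We integrate this identity over a sub-level set of $u$ and over one
of $v$, and add. The outcome is that $u$ and $v$ nearly agree on most scales, so that both are nearly
homogeneous of degree two. This gives the $C^{1,1-\eps}$ estimate, and obliqueness follows by
evaluating $u$ at one point. The non-convexity of $U$ is dealt with by continuing $u$ across $\F$ by
the obstacle of \cite{CM}. The sub-level sets then become convex, and their inactive part is
negligible.

The idea of a monotone quantity which detects homogeneity, and of deducing $C^{1,1-\eps}$ regularity
and obliqueness from it, is due to Collins and Tong \cite{CT}. Their formula concerns the level sets
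of $x\cdot Du$ for a pair of convex domains. It is derived with the linearised Monge-Amp\`ere
operator, after an approximation by problems to which \cite{U} applies. Chen, Li and Wang used it to
treat continuous densities on convex domains; see the account in \cite[\S1]{CFT}. Sub-level sets of a
potential and of its transform also appear together in the variational theory of homogeneous maps in
\cite{CFT}. Our inequality \eqref{mono} is a first order counterpart of the Collins--Tong formula. The
passage from $C^{1,1-\eps}$ to $C^{2,\alpha}$ follows the reflection method of \cite[\S6]{CLW1} and
\cite[\S4]{CLW}, and the dyadic scheme of \cite{C90,JW}. We shorten it by reflecting in the same plane
at every scale, which makes the comparison domains nested.

The proof relies on the $C^1$ theory of \cite{CM}, the classical interior estimates for the
Monge-Amp\`ere equation, and linear Schauder theory. It uses no result of \cite{C96,CLW1,CLW,CT}.

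In \S\ref{S2} we state the quoted results and introduce the sub-level sets. The $C^{1,1-\eps}$
estimate is proved in \S\ref{S3}. In \S\ref{S4} we prove Theorem \ref{main} assuming obliqueness,
which is deduced from \S\ref{S3} in \S\ref{S5}.

\section{Preliminaries}\label{S2}

\subsection{Potential functions}
Throughout, $\Om,\Om^*$ are bounded and strictly convex with disjoint closures, and $f,g$ are as in
Theorem \ref{main}. The following facts are due to Caffarelli and McCann; see \cite[\S6]{CM}. They are
also the starting point of \cite{CLW}.

\begin{theorem}[\cite{CM}]\label{thmCM}
There is a convex function $u\in C^1(\R^n)$ with $Du(\R^n)\subset\overline{\Om^*}$, such that $Du$
pushes $f\chi_U$ forward to $g\chi_V$ and the following hold.
\begin{itemize}
\item[$i)$] $Du$ is a homeomorphism from $\overline U$ onto $\overline V$, and $Du(U)=V$.
\item[$ii)$] $\F$ is a $C^1$ hypersurface with $U$ on one side, and $Du(x)-x$ is an inner normal of
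$U$ at $x\in\F$.
\item[$iii)$] If $x\in\F$, then $Du(x)\in\p\Om^*$, and $V$ coincides with $\Om^*$ near $Du(x)$.
\end{itemize}
\end{theorem}

By Caffarelli's interior theory \cite{C90,C92}, $u\in C^{2,\alpha}_{loc}(U)$ and
\begin{equation}\label{MA}
\det D^2u=\frac{f}{g\circ Du}\quad\text{in }U.
\end{equation}

Fix a compact set $K\subset\F$. Let $x_0\in K$, $y_0=Du(x_0)$ and $p=y_0-x_0$, so that
$|p|\ge\dist(\Om,\Om^*)>0$. The positive constants $c,C$ below may depend on the data, on $K$ and on
an exponent $\eps$, but not on $x_0$ or on the height $h$. We write $s\approx t$ if $cs\le t\le Cs$.
The expressions ``near $0$'', ``$h$ small'' and $o(1)$, the last referring to $h\to0$, are also
uniform in $x_0\in K$.

Translate the source by $-x_0$ and the target by $-y_0$, and replace $u$ by
$u(x_0+x)-u(x_0)-y_0\cdot x$. Then $u\ge0$, $u(0)=0$ and $Du(0)=0$. Let $v$ be the Legendre transform
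of $u$. We have $v(0)=0$, and $v>0$ elsewhere because $u$ is differentiable at $0$. Moreover $v$ is
continuous on $\overline V$, $Dv=(Du)^{-1}$ in $V$, and
\begin{equation}\label{young}
u(x)+v(Du(x))=x\cdot Du(x)\quad\forall\,x\in\R^n.
\end{equation}

Let $q(x)=\frac12|x|^2-p\cdot x$. By $ii)$, the gradient $D(u-q)=Du+p-x$ is a non-zero inner normal
along $\F$. Hence $u-q$ is locally constant on $\F$, and
\begin{equation}\label{local}
U=\{u>q\},\qquad \F=\{u=q\},\qquad V=\Om^*\qquad\text{near }0.
\end{equation}
We also note that
\begin{equation}\label{outside}
Du(x)\in\p\Om^*\quad\text{for }x\notin U\text{ near }0.
\end{equation}
Otherwise $Du(x)\in V$, so $Du(x)=Du(\bar x)$ for some $\bar x\in U$. Then $Du$ is constant on the
segment from $\bar x$ to $x$, contrary to its injectivity in the open set $U$.

\subsection{Sub-level sets}
The convex function $w=\max\{u,q\}$ equals $u$ in $U$ and $q$ outside $U$, near $0$. It is the solution
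of the obstacle problem of \cite{CM} in our coordinates. We work with the convex sets
\[
S_h=\{x\in\R^n: w(x)<h\},\qquad S_h^*=\{y\in\Om^*: v(y)<h\}.
\]

\begin{lemma}\label{shrink}
As $h\to0$, the sets $S_h$, $S_h^*$ and $Dv(S_h^*)$ shrink to the origin, uniformly in $x_0\in K$, and
\begin{equation}\label{inactive}
|S_h\setminus U|=o(1)\,|S_h|.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $w(x)=0$ with $x$ near $0$. Then $u(x)=0\ge q(x)$, so $Du(x)=0$ and $x\in\overline U$. By
injectivity, $x=0$. Thus for each small $r$, the minima of $w$ on $\p B_r$ and of $v$ on
$\overline{\Om^*}\cap\p B_r$ are positive. By continuity and the compactness of $K$, they are bounded
below uniformly in $x_0$. The first assertion follows from convexity and the uniform continuity of
$(Du)^{-1}$ on $\overline V$.

The function $(h-w)_+$ is Lipschitz with compact support, so $\int_{S_h}Dw=0$. That is,
\[
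\int_{S_h\setminus U}(p-x)\,dx=\int_{S_h\cap U}Du\,dx .
\]
Since $x$ and $Du(x)$ are $o(1)$ in $S_h$, while $|p|\ge c$, we obtain \eqref{inactive}.
\end{proof}

\begin{lemma}\label{convex}
Let $S$ be a bounded open convex set with $0\in\overline S$, and let $\varphi:\overline S\to[0,h]$ be
convex and Lipschitz, with $\varphi(0)=0$. Let $\eta(z)=|z\cdot e|^k$, where $|e|=1$ and $k\in\{0,1\}$.
Then
\begin{align}
2\int_S\eta\,(h-\varphi)\,z\cdot D\varphi&\le(n+k)\int_S\eta\,(h-\varphi)^2,\label{div}\\
c_nh^2|S|\sup_S\eta&\le\int_S\eta\,(h-\varphi)^2\le h^2|S|\sup_S\eta.\label{moment}
\end{align}
If $\varphi$ is $C^2$ with $\det D^2\varphi\ge\lambda>0$ in an open subset of full measure, then
$|S|\le C_{n,\lambda}h^{n/2}$.
\end{lemma}

\begin{proof}
The Lipschitz vector field $\eta\,(h-\varphi)^2z$ has non-negative outward flux through $\p S$, because
$S$ is convex and $0\in\overline S$. As $z\cdot D\eta=k\eta$, the divergence theorem gives \eqref{div}.

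Let $z_0$ maximise $|z\cdot e|$ over $\overline S$. On the subset $\frac38z_0+\frac18S$ of $S$ we have
$\varphi\le h/2$ and $|z\cdot e|\ge\frac14|z_0\cdot e|$. This proves \eqref{moment}.

For the last assertion we may assume $B_R\subset S\subset B_{nR}$, by John's lemma and a volume
preserving affine map. In $B_{R/2}$ we have $|D\varphi|\le2h/R$, and $D\varphi$ is injective where
$D^2\varphi>0$. Hence $\lambda|B_{R/2}|\le|B_{2h/R}|$, that is, $R^2\le4\lambda^{-1/n}h$.
\end{proof}

For $h$ small, the lemma applies to $w$ in $S_h$ and to $v$ in $S_h^*$. In particular,
\begin{equation}\label{vol}
|S_h|+|S_h^*|\le Ch^{n/2}.
\end{equation}

\subsection{Interior estimates}
Let $D$ be a bounded convex domain. We recall three classical results; see \cite{F2}.
\begin{itemize}
\item[(A)] (Pogorelov, Calabi, Cheng--Yau) The problem $\det D^2W=1$ in $D$, $W=h$ on $\p D$, has a
unique convex solution $W\in C(\overline D)\cap C^\infty(D)$. If $B_r\subset D\subset B_R$, then
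$|D^jW|\le C(n,j,r,R)$ in $B_{r/2}$ for all $j\ge1$.
\item[(B)] (Alexandrov) This solution satisfies
$(h-W(x))^n\le C_n(\diam D)^{n-1}|D|\dist(x,\p D)$.
\item[(C)] (Caffarelli \cite{C90,C91}) Let $B_r\subset D\subset B_R$, and let $\varphi$ be convex and
constant on $\p D$, with $\lambda^{-1}\le\det D^2\varphi\le\lambda$. Then
$\|D\varphi\|_{C^\beta(B_{r/2})}\le C$, where $\beta\in(0,1)$ and $C$ depend only on $n,\lambda,r,R$.
For $\kappa\in(0,1)$, the norm $\|D^2\varphi\|_{C^\kappa(B_{r/2})}$ is bounded in terms of the same
quantities, $\kappa$ and $\|\det D^2\varphi\|_{C^\kappa(D)}$.
\end{itemize}

\section{$C^{1,1-\eps}$ regularity}\label{S3}

The estimates of this section use only the continuity of the densities at $x_0$ and $y_0$, and no
smoothness of $\p\Om$ or $\p\Om^*$.

\begin{theorem}\label{growth}
For every $\eps\in(0,1)$,
\begin{equation}\label{gr}
w(x)\ge c|x|^{2+\eps}\quad\text{and}\quad|Du(x)|\le C|x|^{1-\eps}\qquad\text{for all }x\text{ near }0.
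\end{equation}
\end{theorem}

We write $y=Du(x)$ and regard
\[
a=(h-w(x))_+,\qquad b=(h-v(y))_+\,\chi_U(x)
\]
as functions of $x$. They are positive exactly in $S_h$ and in $Dv(S_h^*)$, respectively. For a unit
vector $e$ and $k\in\{0,1\}$, let $\eta=|x\cdot e|^k$, $\zeta=|y\cdot e|^k$, and
\[
I_k(h)=\int\eta\,a^2\,dx,\qquad J_k(h)=\int\zeta\,b^2\,dx .
\]
These are $C^1$ functions of $h$, with $I_k'=2\int\eta a$ and $J_k'=2\int\zeta b$. All estimates below
are uniform in $e$, and $\|\cdot\|$ is the norm of $L^2(dx)$.

\begin{lemma}\label{ode}
For $k=0,1$ we have
\begin{align}
hI_k'&\le\Big(\frac{n+k}2+2+o(1)\Big)I_k+\int\eta\,a\,(b-a)\,dx,\label{odeI}\\
hJ_k'&\le\Big(\frac{n+k}2+2+o(1)\Big)J_k+\int\zeta\,b\,(a-b)\,dx.\label{odeJ}
\end{align}
\end{lemma}

\begin{proof}
In $U$ near $0$, the identity \eqref{young} gives
\begin{equation}\label{key}
x\cdot Dw(x)=y\cdot Dv(y)=w(x)+v(y)\ge2h-a-b.
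\end{equation}
In $S_h\setminus\overline U$ we have $b=0$, and $x\cdot Dw\ge w=h-a$ by convexity. Hence
$2h-a-b\le x\cdot Dw+h\chi_{S_h\setminus U}$ almost everywhere in $S_h$. Multiply by $2\eta a$ and
integrate. By \eqref{div}, and then \eqref{inactive} and \eqref{moment},
\[
2\int\eta\,a\,(2h-a-b)\le(n+k)I_k+2h^2|S_h\setminus U|\sup_{S_h}\eta\le(n+k+o(1))I_k.
\]
The left hand side equals $2hI_k'-4I_k-2\int\eta a(b-a)$, which proves \eqref{odeI}.

Next apply \eqref{div} to $v$ in $S_h^*$, and substitute $y=Du(x)$. Both integrands are non-negative.
By \eqref{MA} and Lemma \ref{shrink}, the Jacobian is $(1+o(1))f(0)/g(0)$ in $Dv(S_h^*)$. Together with
\eqref{key}, this gives
\[
2\int\zeta\,b\,(2h-a-b)\,dx\le2\int\zeta\,b\;y\cdot Dv(y)\,dx\le(n+k+o(1))J_k,
\]
and \eqref{odeJ} follows in the same way.
\end{proof}

Let $M=I_0+J_0=\|a\|^2+\|b\|^2$ and $\theta(h)=\|a-b\|/\sqrt M$. Adding \eqref{odeI} and \eqref{odeJ}
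for $k=0$, we obtain the monotonicity inequality
\begin{equation}\label{mono}
h\frac{d}{dh}\log\frac{M(h)}{h^{\frac n2+2}}\le-\theta(h)^2+o(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{growth}]
\emph{Step 1.} Fix $h_0$ small. Since $w$ and $v$ are Lipschitz in $S_{h_0}$ and $S^*_{h_0}$, each of
these sets contains a ball of radius $c$. Thus $I_k(h_0),J_k(h_0)\ge c$ by \eqref{moment}. On the other
hand, $M(h)\le Ch^{\frac n2+2}$ by \eqref{vol}. Integrating \eqref{mono} against $ds/s$ over $(h,h_0)$
therefore gives $\int_h^{h_0}\theta^2\,ds/s\le C+o(|\log h|)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{small}
\int_h^{h_0}\theta(s)\,\frac{ds}s=o(|\log h|).
\end{equation}

\emph{Step 2.} Now let $k=1$, and put $t=\|a-b\|/\|a\|$. From $\sqrt M\le2\|a\|+\|a-b\|$ we get
$\theta\ge t/(2+t)\ge\frac13\min\{1,t\}$. Since $|a-b|\le h$ and $\|a\|\le h|S_h|^{1/2}$,
\[
\int_{S_h}|a-b|\le h|S_h|\min\{1,t\}\le3\theta h|S_h| .
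\]
By \eqref{moment}, the last term of \eqref{odeI} is then at most
$3\theta h^2|S_h|\sup_{S_h}\eta\le C\theta I_1$. Consequently
\[
h(\log I_1)'\le\frac{n+5}2+C\theta+o(1).
\]
The same holds for $J_1$: exchange $a$ and $b$, and replace $S_h$ by $Dv(S^*_h)$, on which
$dx\approx dy$. Integrating and using \eqref{small}, we find
\[
I_1(h),\ J_1(h)\ \ge\ h^{\frac{n+5}2+o(1)} .
\]

\emph{Step 3.} By the upper bounds in \eqref{moment} and \eqref{vol}, it follows that
\[
\sup_{S_h}|x\cdot e|,\ \ \sup_{S_h^*}|y\cdot e|\ \ge\ h^{\frac12+o(1)}\qquad\text{for all unit vectors }e.
\]
Both sets have $0$ in their closure, so both have width at least $h^{\frac12+o(1)}$ in every direction.
The semi-axes of their John ellipsoids obey the same lower bound, and by \eqref{vol} the product of the
semi-axes is at most $Ch^{n/2}$. Hence
\[
\diam S_h+\diam S_h^*\le h^{\frac12-o(1)}\le Ch^{\frac1{2+\eps}} .
\]
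This means that $w(x)\ge c|x|^{2+\eps}$ near $0$, and $v(y)\ge c|y|^{2+\eps}$ in $\overline{\Om^*}$
near $0$. For any $x$ near $0$ and $y=Du(x)$, \eqref{young} now gives
$c|y|^{2+\eps}\le v(y)\le|x||y|$. Thus $|y|\le C|x|^{1/(1+\eps)}\le C|x|^{1-\eps}$.
\end{proof}

\section{$C^{2,\alpha}$ regularity}\label{S4}

From now on $\p\Om^*\in C^{1,\alpha}$. Let $\nu^*$ be the unit inner normal of $\Om^*$ at $0$. In this
section we use the obliqueness estimate
\begin{equation}\label{obl}
p\cdot\nu^*\ge c,
\end{equation}
which is proved in \S\ref{S5} from Theorem \ref{growth} alone.

Take a linear map sending $e_1,\dots,e_{n-1}$ to an orthonormal basis of $p^\perp$ and $e_n$ to
$\nu^*$. Let $L$ be its positive multiple with $(\det L)^2=g(0)/f(0)$. By \eqref{obl},
$\|L\|+\|L^{-1}\|\le C$. We replace $u$, $U$ and $\Om^*$ by $u\circ L$, $L^{-1}U$ and $L^t\Om^*$. The
inner normal of $\Om^*$ at $0$ becomes $e_n$, and $q$ becomes $\frac12|Lx|^2-\mu x_n$ with
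$\mu\approx1$. In particular $u_n:=\p u/\p x_n\ge0$ in $\R^n$. By \eqref{local}, \eqref{outside} and
\eqref{MA}, near $0$ we have
\begin{gather}
\{x_n>C|x|^2\}\subset U\subset\{x_n>-Cu(x)\},\label{flat}\\
u_n\le C|Du|^{1+\alpha}\quad\text{outside }U,\label{neumann}\\
|\det D^2u-1|\le C(|x|+|Du|)^\alpha\quad\text{in }U.\label{rhs}
\end{gather}

Write $x=(x',x_n)$. As $u_n\ge0$, the even function $\hat u(x)=u(x',|x_n|)$ is convex, and
$0\le u\le\hat u$. For every $\eps\in(0,\frac12)$ we have
\begin{equation}\label{H}
\hat u(x)\ge c|x|^{2+\eps},\qquad|Du(x)|\le C|x|^{1-\eps}\qquad\text{near }0.
\end{equation}
Indeed, if $x_n\ge0$ and $C'$ is large, then $\bar x=x+C'|x|^2e_n\in\overline U$ by \eqref{flat}. So
\eqref{gr} gives $u(x)\ge u(\bar x)-C|x|^{3-\eps}\ge c|x|^{2+\eps}$.

Let $D_h=\{\hat u<h\}$, and let $W_h$ be the convex solution of
\[
\det D^2W_h=1\ \text{ in }D_h,\qquad W_h=h\ \text{ on }\p D_h.
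\]
In the next two lemmas, $\eps\in[0,\alpha/20]$ is any exponent for which \eqref{H} holds, $h$ is small,
and
\[
\ell=h^{\frac12-\eps}.
\]
We shall use them first with $\eps=\alpha/20$, and then with $\eps=0$. By \eqref{H},
$\overline{D_h}\subset B_R$ with $R=Ch^{1/(2+\eps)}$, and
\begin{equation}\label{size}
|x|+|Du|\le C\ell,\quad u\le C\ell^2\quad\text{in }B_{2R};\qquad B_{ch/\ell}\subset D_h .
\end{equation}

\begin{lemma}\label{compare}
We have $|\hat u-W_h|\le C\ell^{2+\alpha}$ in $D_h$.
\end{lemma}

\begin{proof}
Write $W=W_h$. By uniqueness $W$ is even in $x_n$, so $W_n\ge0$ for $x_n\ge0$. Comparison with
$h+\frac12(|x|^2-R^2)$ gives $|W|\le C\ell^2$. Let $\tau=C_1\ell^2$, $\sigma=C_1\ell^{1+\alpha}$ and
$\delta=C_1\ell^\alpha$. If $C_1$ is large, then \eqref{flat}--\eqref{rhs} and \eqref{size} show that,
within $B_{2R}$,
\begin{gather*}
\{x_n\ge\tau\}\subset U\subset\{x_n>-\tau\},\qquad u_n<\sigma\ \text{ outside }U,\\
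(1-\delta)^n<\det D^2u<(1+\delta)^n\ \text{ in }U.
\end{gather*}
For $h$ small we have $\tau<R$ and $\delta<1$. On $\overline{D_h}\cap\{x_n\ge0\}$ consider
\[
\Phi^\pm(x)=u(x\pm\tau e_n)-(1\mp\delta)W(x)\pm\sigma x_n .
\]
Both functions differ from $u-W$ by at most $C\ell^{2+\alpha}$, and $u=W$ on $\p D_h\cap\{x_n\ge0\}$.
So it suffices to show that the maximum of $\Phi^+$ and the minimum of $\Phi^-$ are attained on
$\p D_h$.

Suppose $\Phi^+$ has its maximum at $x\in D_h$. On $\{x_n=0\}$ we have $\Phi^+_n\ge\sigma>0$, so
$x_n>0$. Then $x+\tau e_n\in U$ and $D^2u(x+\tau e_n)\le(1-\delta)D^2W(x)$, which contradicts the lower
bound for $\det D^2u$.

Suppose $\Phi^-$ has its minimum at $x\in D_h$. Then $\Phi_n^-(x)\ge0$, so $u_n(x-\tau e_n)\ge\sigma$.
This forces $x-\tau e_n\in U$, and hence $x_n>0$. Thus $D^2u(x-\tau e_n)\ge(1+\delta)D^2W(x)$, which
contradicts the upper bound.
\end{proof}

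\begin{lemma}\label{twoscales}
Let $H_h=D^2W_h(0)$. Then
\begin{equation}\label{shape}
\{H_hx\cdot x<ch\}\subset D_h\subset\{H_hx\cdot x<Ch\},
\end{equation}
and for $0\le j\le3$,
\begin{equation}\label{diff}
|D^jW_h|\le Ch\,(\ell/h)^j,\qquad|D^j(W_h-W_{h/2})|\le C\ell^{2+\alpha}(\ell/h)^j
\qquad\text{in }B_{ch/\ell}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\ell^{2+\alpha}=o(h)$, Lemma \ref{compare} shows that $h-W_h(0)$ and $\max(h-W_h)$ are both
$(1+o(1))h$. Let $E$ be the John ellipsoid of $D_h$. Comparison with the quadratic solutions in $E$ and
in its $n$-fold dilation gives $\max(h-W_h)\approx|E|^{2/n}$, so $|E|\approx h^{n/2}$. Choose a linear
map $T$ with $\det T=h^{n/2}$ such that $T^{-1}E$ is a ball. The functions
\[
Z(z)=h^{-1}W_h(Tz),\qquad \tilde Z(z)=h^{-1}W_{h/2}(Tz)
\]
have Hessian determinant $1$. The domain of $Z$ has diameter at most $C$, and (B) keeps the origin away
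from its boundary. As $\frac12D_h\subset D_{h/2}$ by convexity, we get
\begin{equation}\label{norm}
B_{c_1}\subset T^{-1}D_{h/2}\subset T^{-1}D_h\subset B_C
\end{equation}
for some $c_1\approx 1$. With \eqref{size}, this implies $\|T^{-1}\|\le C\ell/h$.

By (A), $Z$ and $\tilde Z$ are bounded in $C^5(B_{c_1/2})$, so the eigenvalues of their Hessians are
$\approx1$ there. Since $D^2Z(0)=h^{-1}T^tH_hT$, \eqref{shape} follows from \eqref{norm}. The difference
$Z-\tilde Z$ solves $a^{ij}\p_{ij}(Z-\tilde Z)=0$, where
\begin{equation}\label{cof}
(a^{ij})=\int_0^1\operatorname{cof}\big(sD^2Z+(1-s)D^2\tilde Z\big)\,ds
\end{equation}
is uniformly elliptic and bounded in $C^3(B_{c_1/2})$. The Schauder estimates and Lemma \ref{compare}
give $\|Z-\tilde Z\|_{C^3(B_{c_1/4})}\le C\ell^{2+\alpha}/h$. Scaling back, we obtain \eqref{diff}.
\end{proof}

\begin{proposition}\label{pointwise}
We have $|Du(x)|\le C|x|$ near $0$. There is a convex quadratic polynomial $P$ with $\det D^2P=1$ and
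$|D^2P|\le C$, such that
\[
|u(x)-P(x)|\le C|x|^{2+\alpha}\quad\text{for }x\in\overline U\text{ near }0.
\]
\end{proposition}

\begin{proof}
Let $h_i=2^{-i}h_0$, with $h_0$ small and fixed. First take $\eps=\alpha/20$. By \eqref{diff},
\[
|H_h-H_{h/2}|\le C\ell^{4+\alpha}h^{-2}=Ch^{\frac\alpha2-(4+\alpha)\eps}\le Ch^{\alpha/4}.
\]
So the matrices $H_{h_i}$ are bounded. They have determinant $1$, hence eigenvalues $\approx1$. By
\eqref{shape}, $\hat u\approx|x|^2$ near $0$. Since $u$ is convex and $0\le u\le\hat u$, it follows that
$|Du(x)|\le C|x|$. Therefore \eqref{H} holds with $\eps=0$.

Now take $\eps=0$, decreasing $h_0$ if necessary, and let $r_i=h_i^{1/2}$. Then \eqref{diff} reads
\[
|D^j(W_{h_i}-W_{h_{i+1}})|\le Cr_i^{2+\alpha-j}\quad\text{in }B_{cr_i},\qquad0\le j\le3.
\]
Let $P_i$ be the second order Taylor polynomial of $W_{h_i}$ at $0$. By the cases $j\le2$, the $P_i$
converge to a convex polynomial $P$ with $\det D^2P=1$, $|D^2P|\le C$, and $|P_i-P|\le Cr_i^{2+\alpha}$
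in $B_{r_i}$. Summing the case $j=3$ over the preceding scales, and using $\alpha<1$, we get
$|D^3W_{h_i}|\le Cr_i^{\alpha-1}$ in $B_{cr_i}$. By Lemma \ref{compare},
\[
|\hat u-P|\le|\hat u-W_{h_i}|+|W_{h_i}-P_i|+|P_i-P|\le Cr_i^{2+\alpha}\quad\text{in }B_{cr_i}.
\]
Thus $|\hat u-P|\le C|x|^{2+\alpha}$ near $0$. Finally, if $x\in\overline U$ and $x_n<0$, then
$|x_n|\le C|x|^2$ by \eqref{flat}, and so $|u(x)-\hat u(x)|\le C|x|^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By symmetry it is enough to consider $\F$. We return to the original coordinates, and let $K$ be a
compact neighbourhood in $\F$ of a given point $\bar x$. For each $x_0\in K$, Proposition
\ref{pointwise} provides a quadratic polynomial $P_{x_0}$, whose Hessian has eigenvalues $\approx1$ and
determinant $f(x_0)/g(Du(x_0))$, such that
\begin{equation}\label{expansion}
|u-P_{x_0}|\le C|x-x_0|^{2+\alpha},\quad|Du-Du(x_0)|\le C|x-x_0|\quad\text{in }\overline U\cap B_c(x_0).
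\end{equation}
If $x_0,\tilde x_0\in K$ are a small distance $s$ apart, then
$|P_{x_0}-P_{\tilde x_0}|\le Cs^{2+\alpha}$ in $U\cap B_s(x_0)$. This set contains a ball of radius
$s/4$, so
\begin{equation}\label{along}
|D^2P_{x_0}-D^2P_{\tilde x_0}|\le C|x_0-\tilde x_0|^\alpha .
\end{equation}

\emph{Step 1.} Let $x\in U$ be close to $\bar x$, let $d=\dist(x,\F)$, and let $x_0\in K$ be a nearest
point of $\F$. With $l$ the affine function tangent to $P_{x_0}$ at $x$, put
\[
\varphi(z)=d^{-2}(u-l)(x+dz),\qquad Q(z)=\tfrac12D^2P_{x_0}z\cdot z,\qquad z\in B_1 .
\]
Then $\det D^2\varphi=F(z):=f(x+dz)/g(Dl+dD\varphi(z))$. By \eqref{expansion}, both $|\varphi-Q|$ and
$|F-\det D^2Q|$ are at most $Cd^\alpha$. So for each small fixed $t>0$, and $d$ small enough, the set
$\{\varphi<t\}$ lies between $B_{c\sqrt t}$ and $B_{C\sqrt t}$. We apply (C) in three successively
smaller sets of this form. It bounds $\varphi$ in $C^{1,\beta}$, hence $F$ in $C^{\alpha\beta}$. It then
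bounds $D^2\varphi$, whence $[F]_{C^\alpha}\le Cd^\alpha$. Finally it bounds $\varphi$ in
$C^{2,\alpha}$ on a fixed ball about $0$.

In that ball, as in \eqref{cof}, $\varphi-Q$ solves a uniformly elliptic linear equation with $C^\alpha$
coefficients and right hand side $F-\det D^2Q$. The Schauder estimate gives
$\|\varphi-Q\|_{C^{2,\alpha}(B_c)}\le Cd^\alpha$. Therefore
\begin{equation}\label{interior}
|D^2u(x)-D^2P_{x_0}|\le Cd^\alpha,\qquad[D^2u]_{C^\alpha(B_{cd}(x))}\le C.
\end{equation}

\emph{Step 2.} Let $x,\tilde x\in U$ be close to $\bar x$, with distances $d\ge\tilde d$ to $\F$ and
nearest points $x_0,\tilde x_0$. We claim that $|D^2u(x)-D^2u(\tilde x)|\le C|x-\tilde x|^\alpha$. If
$|x-\tilde x|<cd$, this is the second estimate in \eqref{interior}. Otherwise $d$, $\tilde d$ and
$|x_0-\tilde x_0|$ are at most $C|x-\tilde x|$, and it follows from the first estimate and
\eqref{along}.

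So $u|_{\overline U}$ is $C^{2,\alpha}$ near $\bar x$, and it has a $C^{2,\alpha}$ Whitney extension
across the $C^1$ hypersurface $\F$. By Theorem \ref{thmCM} $ii)$, $\F$ is locally a level set of
$u-\frac12|x|^2$, whose gradient does not vanish there. The implicit function theorem shows that $\F$
is $C^{2,\alpha}$.

\emph{Step 3.} Suppose the data are smooth, and let $v$ be the Legendre transform of $u$ in the original
coordinates. Since $D^2v=(D^2u)^{-1}\circ Dv$, the function $v$ is $C^{2,\alpha}$ and uniformly convex
in $\overline{\Om^*}$ near $Du(\bar x)$. There it solves
\[
\det D^2v=\frac{g}{f\circ Dv}\ \text{ in }\Om^*,\qquad
y\cdot Dv-v-\tfrac12|Dv|^2=\text{const}\ \text{ on }\p\Om^*,
\]
where the boundary condition says that $u-\frac12|x|^2$ is constant on $\F$. Its derivative with respect
to $Dv$ is $y-Dv$, which is oblique by \eqref{obl}. Flatten $\p\Om^*$. The tangential difference
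quotients of $v$ solve linear oblique problems, with coefficients and data bounded in $C^\alpha$ in the
equation and in $C^{1,\alpha}$ on the boundary. By the Schauder estimates \cite[\S6.7]{GT}, the
tangential derivatives of $v$ are $C^{2,\alpha}$. Solving the equation for the second normal derivative
gives $v\in C^{3,\alpha}$, and by induction $v$ is smooth up to $\p\Om^*$. Near $\bar x$ we have
$\F=Dv(\p\Om^*)$, and $D^2v$ is invertible. Hence $\F$ is smooth.
\end{proof}

\section{Proof of obliqueness}\label{S5}

It remains to prove \eqref{obl}. We use the coordinates of \S\ref{S2} and \S\ref{S3}.

\begin{proposition}
There is $c>0$ such that $p\cdot\nu^*\ge c$ for all $x_0\in K$.
\end{proposition}

\begin{proof}
The quantity $p\cdot\nu^*$ is continuous in $x_0$, so we only need to show that it is positive. Suppose
$p\cdot\nu^*\le0$. For small $t>0$, let
\[
\xi=t^2p/|p|^2,\qquad x=\xi-t\nu^* .
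\]
Then $|x|=t+O(t^2)$ and $q(x)\le\frac12|x|^2-t^2<0$, so $w(x)=u(x)$. Since
$Du(\R^n)\subset\overline{\Om^*}\subset\{y\cdot\nu^*\ge0\}$, the function $u$ is non-decreasing in the
direction $\nu^*$. Theorem \ref{growth} with $\eps=\frac12$ now gives
\[
ct^{5/2}\le w(x)=u(x)\le u(\xi)\le C|\xi|^{3/2}\le Ct^3,
\]
which is false for small $t$.
\end{proof}

\end{document}
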